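# A Short Proof of the Finite Model Property for the Adjacent Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk, Kojelis and Pratt-Hartmann proved that the adjacent fragment $\mathcal{AF}$ of first-order logic with equality has the finite model property, that satisfiability for its $k$-variable sub-fragment is in $(k{-}1)$-NExpTime, and that satisfiability for the whole fragment is Tower-complete. We give a short proof of this theorem, including the combinatorics of words on which it rests. One induction supplies everything we need about words. One construction, which copies atoms from the tuples of a given model, eliminates a variable whether or not equality is present. Finally, we lower the bound to $(k{-}2)$-NExpTime for $k\ge 3$, which those authors obtained for equality-free formulas.

## 1. Introduction

The familiar ways of making first-order satisfiability decidable restrict the quantifier prefix, limit the number of variables, or require quantifiers to be guarded. Another way, going back to W. Quine [10], restricts the order in which variables occur as arguments. Its best-known product is the *fluted fragment* $\mathcal{FL}$ of W. Purdy [9]. There, the variables $x_1,x_2,\dots$ are quantified in order, and the arguments of each atom form a suffix of the variables quantified so far. I. Pratt-Hartmann, W. Szwast and L. Tendera [8] showed that $\mathcal{FL}$ is decidable but non-elementary.

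The *adjacent fragment* $\mathcal{AF}$, due to B. Bednarczyk, D. Kojelis and I. Pratt-Hartmann [2, 3], asks only that the indices of consecutive arguments differ by at most one. Thus
$$\forall x_1\forall x_2\exists x_3\,\big(p(x_1x_2x_3x_2)\wedge x_2\neq x_3\big)$$
is adjacent, whereas the transitivity axiom, which needs the atom $r(x_1x_3)$, is not. The main theorem of [3] states that $\mathcal{AF}$ has the finite model property, and that satisfiability for its $k$-variable sub-fragment $\mathcal{AF}^k$ is in $(k{-}1)$-NExpTime for $k\geq 2$. It follows that $\mathcal{AF}$ is Tower-complete in the sense of S. Schmitz [11].

The proof in [3] removes one variable at a time at exponential cost, as in [8]. It imports two theorems on walks over words from a separate paper of Pratt-Hartmann [7]. It then assembles models from abstract types. This requires a theory of incremental types and their compatibility with palindromes and, in the presence of equality, star types and separate treatments of palindromic, blunt and hooked types.

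We keep the strategy of removing variables and simplify both parts of the argument.

- *Words.* We obtain what is needed from both imported theorems by a single induction (Lemma 2). As in [7], we shorten two walks that produce the same word. There, one starts from a shortest leg of either walk and analyses how the other walk may turn near it. We start from a narrowest fold of the *word produced*. Neither walk can then turn close to the fold, except at its two creases, and the same short argument applies to both.
- *Models.* We fix a model and let the sentence with fewer variables depend on it. Every tuple of the new structure is then matched with an actual tuple of the old one, whose atoms it copies. No abstract type has to be shown consistent, and equality needs no treatment of its own.

Several ingredients are borrowed. The four folds of Sec. 3 are from [7], and contracting zigzags in walks goes back to J. Aslam and R. Rivest [1]. The colouring of Sec. 4, the predicates $D$, $P$ and $R$, and the conjuncts $\psi_1$ and $\psi_2$ are adapted from [3]. No result of [1, 2, 3, 7] is assumed.

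The paper is organized as follows. Sec. 2 fixes notation, Sec. 3 deals with words, and Sec. 4 proves the main theorem (Theorem 1). Sec. 5, which is not needed for Theorem 1, saves one exponential (Theorem 2). That bound is obtained in [2, 3] for formulas without equality; we have not seen it stated for formulas with equality.

## 2. Preliminaries

Signatures are relational, predicates may have any arity including $0$, and equality is allowed. We identify tuples with words. The word $u$ has length $|u|$, letters $u_1,u_2,\dots$ and reversal $\tilde u$. We write $[i,j]$ for an interval of integers and $\mathbf x_k$ for $x_1\cdots x_k$.

A *walk* is a function $f\colon[1,r]\to[1,k]$ with $|f(i+1)-f(i)|\le 1$ for all $i<r$. It need not be surjective. If $|u|=k$, we put $u^f=u_{f(1)}\cdots u_{f(r)}$. Walks are closed under composition, and $(u^f)^g=u^{f\circ g}$.

The sets $\mathcal{AF}^{[k]}$, for $k\ge0$, are the smallest sets of formulas such that:

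1. $\mathcal{AF}^{[k]}$ contains every atom $p(\mathbf x_k^f)$ with $f$ a walk;
2. $\mathcal{AF}^{[k]}$ is closed under Boolean connectives;
3. $\mathcal{AF}^{[k]}$ contains $\exists x_{j+1}\varphi$ and $\forall x_{j+1}\varphi$ whenever $j\le k$ and $\varphi\in\mathcal{AF}^{[j+1]}$.

Their union is $\mathcal{AF}$, and $\mathcal{AF}^k$ consists of the formulas of $\mathcal{AF}$ with no variables, free or bound, outside $\mathbf x_k$. A tuple $u$ *satisfies* a formula if the assignment $x_i\mapsto u_i$ does.

Let $\chi\in\mathcal{AF}^k$ be quantifier-free. For a walk $g$ on the domain $[1,k]$, let $\chi^g$ result from replacing each $x_i$ by $x_{g(i)}$. This formula is adjacent, and $u$ satisfies $\chi^g$ if and only if $u^g$ satisfies $\chi$. The *mirror image* $\chi^{-1}$ results from replacing each $x_i$ by $x_{k+1-i}$.

We write $\|\varphi\|$ for the number of symbols in $\varphi$, and put $\mathfrak t(0,n)=n$ and $\mathfrak t(k+1,n)=2^{\mathfrak t(k,n)}$. Like [3], we take the base case and the lower bounds from the literature.

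**Fact A** (E. Grädel, P. Kolaitis and M. Vardi [4]). *Every satisfiable two-variable sentence of length $n$, with equality allowed, has a model of size $2^{O(n)}$.*

**Fact B** ([8]). *Satisfiability is $\lfloor k/2\rfloor$-NExpTime-hard for the $k$-variable fluted fragment ($k\ge2$), and Tower-hard for $\mathcal{FL}$.*

Fluted formulas are adjacent, so these lower bounds apply to $\mathcal{AF}^k$ and $\mathcal{AF}$.

A sentence of $\mathcal{AF}^k$ is in *normal form* if it has the shape
$$\forall\mathbf x_k\,\beta\ \wedge\ \bigwedge_{i=1}^m\forall\mathbf x_{k-1}\exists x_k\,\gamma_i, \tag{1}$$
where $m\ge1$ and the formulas $\beta$ and $\gamma_i$ are quantifier-free. The standard renaming argument, due to D. Scott [12], applies here, as also observed in [3].

**Lemma 1.** *For $k\ge2$ and $\varphi\in\mathcal{AF}^k$, there is a sentence of the form (1), of length polynomial in $k+\|\varphi\|$, that is satisfiable over the same domains as $\varphi$.*

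*Proof.* Prefix $\varphi$ by $\exists x_1\cdots\exists x_k$. Choose a subformula $Qx_{j+1}\chi$ with $\chi$ quantifier-free, and replace it by $p(\mathbf x_j)$, with $p$ fresh. Record the definition of $p$ by the sentences
$$\forall\mathbf x_j\,Qx_{j+1}\big(p(\mathbf x_j)\to\chi\big)\quad\text{and}\quad\forall\mathbf x_j\,Q'x_{j+1}\big(\chi\to p(\mathbf x_j)\big),$$
where $Q'$ is the quantifier dual to $Q$. Repeat until only a propositional formula remains. In each recorded sentence, raise all indices by $k-j-1$ and add vacuous universal quantifiers in front. Collect the universal sentences and the propositional remainder in $\beta$. ∎

## 3. Primitive generators of words

A *fold* is one of the following replacements in a word, where $a,b$ are letters and $y$ is a possibly empty word:

- (F1) a factor $aa$ is replaced by $a$;
- (F2) a prefix $b\tilde yayb$ is replaced by $ayb$;
- (F3) a suffix $b\tilde yayb$ is replaced by $b\tilde ya$;
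- (F4) a factor $ayb\tilde yayb$ is replaced by $ayb$.

If a fold turns $w$ into $v$, then $w=v^\pi$ for an evident surjective walk $\pi$, which we say *undoes* the fold. Except for (F3), this walk ends at the last position of $v$.

Call a word *primitive* if no fold applies to it. The reversal of a primitive word is primitive. A primitive word has no palindromic prefix or suffix of length at least 2, since a palindrome of even length contains a factor $aa$. By repeated folding, every word $w$ equals $v^f$ for some primitive $v$ with $|v|\le|w|$ and some surjective walk $f$. We call $v$ a *primitive generator* of $w$.

Write $u\preceq z$ if $|u|=|z|$ and $z$ is a palindrome on every interval of positions on which $u$ is one. The next lemma combines Theorem 1 of [7] with the half of Theorem 4 of [7] that we need.

**Lemma 2.** *Let $u,v$ be non-empty primitive words and $f,g$ surjective walks with $u^f=v^g$. Then one of the following holds:*

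*(a) $v=u$, and $z^f=z^g$ for all $z\succeq u$;*

*(b) $v=\tilde u$, and $z^f=\tilde z^{\,g}$ for all $z\succeq u$.*

*Proof.* Let $w=u^f=v^g$. We use induction on $n=|w|$, the case $n=1$ being trivial. It suffices to find $n'<n$, a surjective walk $\pi\colon[1,n]\to[1,n']$, and surjective walks $f',g'$ on the domain $[1,n']$, such that
$$z^f=(z^{f'})^\pi\ \text{ for all } z\succeq u,\qquad z^g=(z^{g'})^\pi\ \text{ for all } z\succeq v. \tag{2}$$
Indeed, $u^{f'}=v^{g'}$ then follows from the surjectivity of $\pi$. So (a) or (b) holds for $f',g'$ by induction, and (2) transfers it to $f,g$. We shall choose $\pi$ by looking at $w$ alone, so by symmetry we need only construct $f'$.

If $w_i=w_{i+1}$ for some $i$, then $f(i)=f(i+1)$, because $u$ has no factor $aa$. Let $\pi$ merge the positions $i$ and $i+1$, and let $f'$ omit the repeated value. From now on, we may assume that every step of $f$ and $g$ is $\pm1$.

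*Choosing a fold.* Call a position $r$ of a word a *$d$-mirror* if the letters at $r-j$ and $r+j$ agree whenever $j\le d$ and both positions exist. The first and last positions are $d$-mirrors for every $d$. Let $d\ge1$ be least such that $w$ has two $d$-mirrors $s$ and $t=s+d$. By minimality, distinct $d$-mirrors of $w$ are at distance at least $d$.

The *turns* of $f$ are $1$, $n$, and the positions where $f$ changes direction. If $e$ is the least distance between two turns, then every turn is an $e$-mirror of $w$, and so $e\ge d$. Hence every turn is a $d$-mirror, and therefore
$$f\text{ has no turn strictly between } s-d \text{ and } t+d\text{, except possibly } s \text{ and } t.$$
In particular, $s=1$ or $s-d\ge1$; and likewise $t=n$ or $t+d\le n$.

If $s=1$ and $t=n$, then each of $f$ and $g$ is the identity or the reversal, and the lemma holds. Otherwise, at least one $r\in\{s,t\}$ is *interior*, meaning that $1<r<n$. For each such $r$ there are two possibilities.

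- (i) The walk $f$ turns at $r$, and $f(r-j)=f(r+j)$ for all $j\le d$.
- (ii) The walk $f$ maps $[r-d,r+d]$ monotonically onto an interval on which $u$ is a palindrome. As $u$ is primitive, this interval contains neither $1$ nor $|u|$.

Either way, $r$ is a $d$-mirror of $z^f$ for every $z\succeq u$. So the same fold applies to all these words $z^f$:

- if $s=1$, the fold (F2) on $[1,t+d]$, which deletes the positions $[1,t-1]$;
- if $t=n$, the fold (F3) on $[s-d,n]$, which deletes the positions $[s+1,n]$;
- otherwise, the fold (F4) on $[s-d,t+d]$, which can be performed by deleting $[r-d+1,r+d]$ for either choice of $r\in\{s,t\}$.

Let $\pi$ undo this fold. It depends only on $n$, $s$ and $t$.

*Folding the walk.* In the third case, $f$ turns at $s$ or at $t$, since otherwise (F4) would apply to $u$; choose $r$ to be such a turn. In all three cases, obtain $f'$ by deleting the listed positions from the sequence $f(1),\dots,f(n)$. This is a walk, in the third case because $f(r-d)=f(r+d)$. It satisfies (2) by construction.

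It remains to check that $f'$ is surjective. Every deleted value lies in $f([s,t])$. If (ii) holds for some interior member of $\{s,t\}$, then $f([s,t])$ contains neither $1$ nor $|u|$. So the walk $f'$ still takes both these values, and is surjective. Otherwise, (i) holds for every interior member of $\{s,t\}$. Then $f$ passes over $f([s,t])$ two or three times in succession, and one pass survives in $f'$. ∎

Lemma 2 allows us to prescribe the atoms on different primitive words independently.

**Lemma 3.** *Let $k\ge3$, and let $\mathfrak A$ and $\mathfrak B$ be structures over a common signature. Let $S\subseteq B^k$ be a set of primitive words that never contains both $c$ and $\tilde c$. For each $c\in S$, let $T(c)\in A^k$ satisfy $c\preceq T(c)$. Then there is a structure $\mathfrak B'$ with domain $B$ such that:*

*(i) $\mathfrak B'\models p[c^f]$ if and only if $\mathfrak A\models p[T(c)^f]$, for all $c\in S$, all surjective walks $f$ onto $[1,k]$, and all predicates $p$ of the appropriate arity;*

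*(ii) $\mathfrak B'$ agrees with $\mathfrak B$ on every word $e^g$ with $|e|<k$ and $g$ a walk.*

*Proof.* Take (i) as a definition, and follow $\mathfrak B$ on all other words. Equality is unaffected, since $|c^f|\ge3$. Suppose that $c^f=e^g$ with $c,e\in S$ and $f,g$ surjective. Alternative (b) of Lemma 2 is excluded by the assumption on $S$, so $e=c$ and $T(c)^f=T(c)^g$. Thus the definition is consistent. A word $e^g$ with $|e|<k$ has a primitive generator shorter than $k$. By Lemma 2, it is therefore none of the words $c^f$, which proves (ii). ∎

## 4. Upper bounds for $\mathcal{AF}^k$

Fix $k=\ell+1\ge3$, a sentence $\varphi$ of the form (1) and of length $n$, and a model $\mathfrak A\models\varphi$. We construct a satisfiable normal-form sentence $\psi\in\mathcal{AF}^\ell$, every model of which yields a model of $\varphi$ over the same domain. The sentence $\psi$ depends on $\mathfrak A$. This is harmless, since we use it only to bound the size of models.

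### Colours and labels

The *sides* of a word $c$ of length $k$ are
$$\mathrm{lt}(c)=c_1\cdots c_\ell\qquad\text{and}\qquad\mathrm{rt}(c)=c_k\cdots c_2 .$$
It helps to view $c$ as an edge from $\mathrm{lt}(c)$ to $\mathrm{rt}(c)$. A word is determined by its sides, reversal exchanges them, and they coincide exactly when the word is a palindrome.

For $u\in A^\ell$ and $i\in[1,m]$, choose a word $W_i(u)\in A^k$ that has left side $u$ and satisfies $\gamma_i$. Let $N_i(u)$ be its right side, and put $N_0(u)=u$.

Consider the directed graph on $A^\ell$ that joins $u$ to every $N_i(u)$ and $N_j(N_i(u))$ different from $u$, for $i,j\in[1,m]$. Its out-degree is at most $m^2+m$, so every finite subgraph has a vertex with at most $2(m^2+m)$ neighbours. By greedy colouring and compactness, the graph has a proper colouring $\kappa$ with $2(m^2+m)+1$ colours. Thus:
$$\text{if } v \text{ is } N_i(u) \text{ or } N_j(N_i(u))\text{, and } \kappa(v)=\kappa(u)\text{, then } v=u. \tag{3}$$

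Expand $\mathfrak A$ by the following predicates:

- for $h\in[2,\ell]$, an $h$-ary predicate $D_h$, true exactly of palindromes;
- for $i\in[0,m]$ and each colour $r$, an $\ell$-ary predicate $C_{i,r}$, true of $u$ exactly when $\kappa(N_i(u))=r$.

For $j\in[1,\ell]$, define the walk $\sigma_j\colon[1,k]\to[1,\ell]$ by $\sigma_j(r)=\min(r,\,j+k-r)$. A word $c$ of length $k$ is a palindrome on $[j,k]$ if and only if $c=\mathrm{lt}(c)^{\sigma_j}$.

Let $\Gamma$ consist of the following quantifier-free $\mathcal{AF}^\ell$-formulas:

- those atoms of $\varphi$, and those mirror images of atoms of $\varphi$, in which $x_k$ does not occur;
- the atoms $D_h(x_j\cdots x_{j+h-1})$ with $j+h-1\le\ell$;
- the atoms $C_{i,r}(\mathbf x_\ell)$;
- the formulas $\gamma_i^{\sigma_j}$.

Since $k,m\le n$, we have $|\Gamma|=O(n^3)$. A *label* is a subset of $\Gamma$. In any structure interpreting these predicates, the *label of* an $\ell$-tuple is the set of members of $\Gamma$ that it satisfies. We write $\lambda(\mathbf x_\ell)$ for the conjunction of members of $\Gamma$ and their negations which says that $\mathbf x_\ell$ has label $\lambda$.

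Let $\lambda,\mu$ be labels and $J\subseteq[1,m]$. A word $t\in A^k$ *realizes* the triple $(\lambda,\mu,J)$ if $\mathrm{lt}(t)$ has label $\lambda$, $\mathrm{rt}(t)$ has label $\mu$, and $t=W_i(\mathrm{lt}(t))$ for all $i\in J$.

### The sentence $\psi$

For every label $\lambda$ and every $i\in[1,m]$, take a fresh $(\ell{-}1)$-ary predicate $P_\lambda$ and a fresh $\ell$-ary predicate $R_{\lambda,i}$. Let $\psi$ be the conjunction of all sentences of the following six kinds:
$$
\begin{aligned}
(\psi_1)\quad&\forall\mathbf x_\ell\ \beta^g\\
(\psi_2)\quad&\forall\mathbf x_{\ell-1}\exists x_\ell\ \gamma_i(x_{f(1)},\dots,x_{f(\ell)},x_\ell)\\
(\psi_3)\quad&\forall\mathbf x_\ell\ D_h(x_1x_2\cdots x_2x_1)\\
(\psi_4)\quad&\forall\mathbf x_\ell\ \big(\lambda(\mathbf x_\ell)\to P_\lambda(x_2\cdots x_\ell)\big)\\
(\psi_5)\quad&\forall\mathbf x_{\ell-1}\exists x_\ell\ \big(P_\lambda(\mathbf x_{\ell-1})\to R_{\lambda,i}(\mathbf x_\ell)\big)\\
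(\psi_6)\quad&\forall\mathbf x_\ell\ \neg\Big(P_\lambda(\mathbf x_{\ell-1})\wedge\mu(x_\ell\cdots x_1)\wedge\textstyle\bigwedge_{i\in J}R_{\lambda,i}(\mathbf x_\ell)\Big).
\end{aligned}
$$
In $\psi_1$, $g$ ranges over the walks $[1,k]\to[1,\ell]$. In $\psi_2$, $f$ ranges over the walks $[1,\ell]\to[1,\ell-1]$ with $f(\ell)=\ell-1$. In $\psi_3$, the $r$th argument is $x_{\min(r,h+1-r)}$. In $\psi_6$, $(\lambda,\mu,J)$ ranges over the triples that are *not* realized in $\mathfrak A$.

Once its universal conjuncts are merged, $\psi$ is a normal-form sentence of $\mathcal{AF}^\ell$. It is built from $2^{O(n^3)}$ sentences of polynomial length, so $\|\psi\|\le 2^{O(n^3)}$, with a constant independent of $k$.

**Lemma 4.** *The structure $\mathfrak A$ expands to a model $\mathfrak A^+\models\psi$.*

*Proof.* The conjuncts $\psi_1$ and $\psi_2$ follow from $\varphi$, and $\psi_3$ holds by the definition of $D_h$. Let $y\in A^{\ell-1}$, and let $\lambda$ be a label. If some word $ay$ has label $\lambda$, choose one such $a$. Make $P_\lambda$ true of $y$, and for each $i$ make $R_{\lambda,i}$ true of the word $yb$ for which $ayb=W_i(ay)$. Let these predicates be false elsewhere. Then $\psi_4$ and $\psi_5$ hold. If $yb$ violated the conjunct $\psi_6$ for $(\lambda,\mu,J)$, then $ayb$, with $a$ as chosen for $y$ and $\lambda$, would realize that triple. ∎

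**Lemma 5.** *If $\mathfrak B\models\psi$, then $\varphi$ has a model with domain $B$.*

*Proof.* Let $c=ayb\in B^k$, with $a,b\in B$. Let $\lambda$ and $\mu$ be the labels of $\mathrm{lt}(c)$ and $\mathrm{rt}(c)$ in $\mathfrak B$, and put
$$J(c)=\{\,i : \mathfrak B\models R_{\lambda,i}[yb]\,\}.$$
By $\psi_4$, the word $y$ satisfies $P_\lambda$. Hence, by $\psi_6$, some word $T(c)\in A^k$ realizes $(\lambda,\mu,J(c))$. This word satisfies $\beta$, as well as $\gamma_i$ for every $i\in J(c)$. We need two further properties.

*Claim 1. If $c$ is not a palindrome, or if $J(c)\neq\emptyset$, then $c\preceq T(c)$.*

A palindromic factor of $c$ of length $h\in[2,\ell]$ lies within one of the sides of $c$, and satisfies $D_h$ by $\psi_3$. The label of that side records this, so the corresponding factor of $T(c)$ is a palindrome. Now suppose that $c$ itself is a palindrome and that $i\in J(c)$. Then $\lambda=\mu$, so the sides $u$ and $N_i(u)$ of $T(c)$ have the same colour. By (3) they are equal, and $T(c)$ is a palindrome.

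*Claim 2. If $J(c)\neq\emptyset$ and $j\in J(\tilde c)$, then the reversal of $T(c)$ satisfies $\gamma_j$.*

Write $T(c)=W_i(u)$ and $T(\tilde c)=W_j(v)$. Then $N_i(u)$ and $v$ both have label $\mu$, while $N_j(v)$ and $u$ both have label $\lambda$. The label of a tuple in $\mathfrak A$ records its own colour and that of its image under $N_j$. Hence
$$\kappa(N_j(N_i(u)))=\kappa(N_j(v))=\kappa(u),$$
and $N_j(N_i(u))=u$ by (3). So $W_j(N_i(u))$ has left side $N_i(u)$ and right side $u$. It is therefore the reversal of $T(c)$, which proves the claim.

Form $S$ by choosing one word from each pair $\{c,\tilde c\}$ of primitive words in $B^k$, preferring a word on which $J$ is non-empty. These words are not palindromes, so Claim 1 allows us to apply Lemma 3. We show that the resulting structure $\mathfrak B'$ is a model of $\varphi$.

*Primitive words.* Let $c\in S$, and let $\alpha$ be an atom of $\varphi$ or the mirror image of one. Then
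$$\mathfrak B'\models\alpha[c]\iff\mathfrak A\models\alpha[T(c)].$$
Indeed, if $\alpha$ contains both $x_1$ and $x_k$, then by adjacency it contains all of $\mathbf x_k$, and Lemma 3(i) applies. Otherwise, $\alpha$ or $\alpha^{-1}$ belongs to $\Gamma$. By Lemma 3(ii), the value of $\alpha$ at $c$ is the same as in $\mathfrak B$. It is thus recorded in the label of a side of $c$, which the corresponding side of $T(c)$ shares.

Consequently, $c$ and $\tilde c$ satisfy in $\mathfrak B'$ the same atoms of $\varphi$ as $T(c)$ and its reversal, respectively, do in $\mathfrak A$. By Claim 2 and the choice of $S$, we conclude that in $\mathfrak B'$
$$\text{every primitive } c\in B^k \text{ satisfies } \beta\text{, and satisfies } \gamma_i \text{ for all } i\in J(c). \tag{4}$$

*The universal conjunct.* A non-primitive $c\in B^k$ equals $e^g$ for some walk $g$ and some shorter word $e$, which we may pad to length $\ell$. It satisfies $\beta$ in $\mathfrak B$ by $\psi_1$, and hence in $\mathfrak B'$ by Lemma 3(ii). Together with (4), this gives $\mathfrak B'\models\forall\mathbf x_k\,\beta$.

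*The existential conjuncts.* Let $u\in B^\ell$ and $i\in[1,m]$. By $\psi_4$ and $\psi_5$, there is a word $c\in B^k$ with $\mathrm{lt}(c)=u$ and $i\in J(c)$. If $c$ is primitive, we are done by (4).

Suppose next that $c$ is a palindrome on $[j,k]$ for some $j\le\ell$. By Claim 1, so is $T(c)$. Since $T(c)$ satisfies $\gamma_i$, its left side satisfies $\gamma_i^{\sigma_j}$. So does $u$, which has the same label. Hence $c=u^{\sigma_j}$ satisfies $\gamma_i$ in $\mathfrak B$, and thus in $\mathfrak B'$.

In the remaining case, some fold applies to $c$. It does not involve the last letter, because each of the four patterns ends in a palindrome of length at least 2. So it is not (F3), and it applies to $u$. Therefore $u=e^f$, where $e$ is shorter than $u$ and the walk $f$ ends at the last position of $e$. Pad $e$ on the left to length $\ell-1$. By $\psi_2$, some word $ub$ satisfies $\gamma_i$ in $\mathfrak B$. As $ub$ is obtained by a walk from $eb$, which has length $\ell$, it also satisfies $\gamma_i$ in $\mathfrak B'$. ∎

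**Theorem 1.** *For $k\ge2$, every satisfiable formula $\varphi\in\mathcal{AF}^k$ has a model of size at most $\mathfrak t(k-1,\|\varphi\|^{O(1)})$, where the constant does not depend on $k$. Consequently, satisfiability for $\mathcal{AF}^k$ is in $(k{-}1)$-NExpTime, and satisfiability for $\mathcal{AF}$ is Tower-complete.*

*Proof.* Choose $c_0\ge4$ such that $\|\psi\|\le2^{c_0n^3}$ in the construction above, and such that the bound in Fact A is at most $2^{c_0n}$. We show by induction on $k$ that a satisfiable sentence of the form (1) and of length $n$ has a model of size at most $\mathfrak t(k-1,4c_0n^3)$.

For $k=2$, this is Fact A. For $k\ge3$, the sentence $\psi$ is satisfiable by Lemma 4. By induction, it has a model of size at most
$$\mathfrak t\big(k-2,\,4c_0\,2^{3c_0n^3}\big)\ \le\ \mathfrak t\big(k-2,\,2^{4c_0n^3}\big)\ =\ \mathfrak t(k-1,\,4c_0n^3).$$
Lemma 5 gives a model of the original sentence over the same domain.

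Now let $\varphi\in\mathcal{AF}^k$ be arbitrary. If some variable does not occur in $\varphi$, we can lower all greater indices by one without leaving $\mathcal{AF}$. So we may assume that $k\le\max(2,\|\varphi\|)$, and Lemma 1 gives the size bound.

A structure of size $s$ can be guessed and checked against $\varphi$ in time $(s+1)^{O(\|\varphi\|)}$. For our bound on $s$, this time is again $\mathfrak t(k-1,\|\varphi\|^{O(1)})$. This proves membership in $(k{-}1)$-NExpTime and, since $k\le\max(2,\|\varphi\|)$, in Tower. Hardness is Fact B. ∎

## 5. Saving an exponential

When $k=3$, the sentence $\psi$ is exponentially long, and Fact A gives a doubly exponential model. We can do better by exploiting the shape of $\psi$. The argument adapts the kings and the circular witnessing of [4].

**Lemma 6.** *Every satisfiable normal-form sentence of $\mathcal{AF}^3$ of length $n$ has a model of size $2^{O(n^3)}$.*

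*Proof.* Take $\psi$ and $\mathfrak A^+$ from Sec. 4, with $\ell=2$. By Lemma 5, it suffices to find a model of $\psi$ of size $2^{O(n^3)}$.

Let $\Delta$ consist of all atoms obtained from $x_1=x_2$ and from the atoms occurring in $\varphi$ or $\Gamma$ by substituting $x_1$ or $x_2$ for each variable. Then $|\Delta|=O(n^3)$, and $\Delta$ contains every atom of $\psi$ except those with predicates $P_\lambda$ and $R_{\lambda,i}$. The *type* of a pair is the set of members of $\Delta$ that it satisfies. There are at most $L=2^{|\Delta|}$ types. Write $\mathrm{tp}(a,b)$ for the type of $(a,b)$ in $\mathfrak A^+$. It determines $\mathrm{tp}(b,a)$ and $\mathrm{tp}(a,a)$.

Say that $a$ *emits* each of the types $\mathrm{tp}(a,b)$, for $b\in A$. Let $M$ be the number of existential conjuncts of $\psi$. For $a\in A$, let $V(a)\subseteq A$ be a set of at most $M$ elements containing a witness for $a$ for each of these conjuncts.

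*The domain.* Start with $K=\emptyset$. As long as some type is emitted by at least one but fewer than $3ML$ elements outside $K$, add those elements to $K$. No type is used twice, so in the end $|K|\le3ML^2$. We can now choose pairwise disjoint sets $E_{\theta,r}\subseteq A\setminus K$, one for each type $\theta$ emitted outside $K$ and each $r\in\mathbb Z/3\mathbb Z$, where $E_{\theta,r}$ consists of $M$ elements emitting $\theta$. Put
$$B=K\cup\bigcup_{a\in K}V(a)\cup\bigcup_{\theta,r}E_{\theta,r}.$$
This set is non-empty and has size $2^{O(n^3)}$. Give the elements of $E_{\theta,r}$ *level* $r$, and the other elements of $B\setminus K$ level $0$.

*The structure.* Begin with the substructure of $\mathfrak A^+$ on $B$. For each $a\in B$, define an injection $h_a\colon V(a)\to B$ as follows. If $a\in K$, $b\in K$ or $b=a$, put $h_a(b)=b$. For the remaining $b\in V(a)$, choose distinct elements
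$$h_a(b)\in E_{\mathrm{tp}(b,a),\,r+1},\qquad\text{where $r$ is the level of $a$,}$$
and give the pair $(a,h_a(b))$ the type $\mathrm{tp}(a,b)$.

This changes only atoms involving both elements of the pair. Indeed, $b$ and $h_a(b)$ are both different from $a$, and they satisfy the same one-variable atoms of $\Delta$, since both emit $\mathrm{tp}(b,a)$. The levels ensure that no unordered pair is changed twice, and pairs meeting $K$ are never changed.

Finally, redefine $R_{\lambda,i}$ to hold of $(a,e)$ exactly when $e=h_a(b)$ for some $b\in V(a)$ with $\mathfrak A^+\models R_{\lambda,i}[ab]$. Leave the predicates $P_\lambda$ unchanged, and call the result $\mathfrak B$.

*Verification.* The conjuncts $\psi_2$ and $\psi_5$ hold in $\mathfrak B$, because $h_a$ carries witnesses to witnesses.

For the others, let $a,e\in B$. We claim that there is $b\in A$ such that $(a,e)$ has type $\mathrm{tp}(a,b)$ in $\mathfrak B$, and every $R_{\lambda,i}$ true of $(a,e)$ in $\mathfrak B$ is true of $(a,b)$ in $\mathfrak A^+$. If $e=h_a(b)$ for some $b$, take that $b$. Otherwise, no $R_{\lambda,i}$ holds of $(a,e)$. The type of $(a,e)$ is then either unchanged or, if $a$ was chosen as some $h_e(b')$, equal to $\mathrm{tp}(b',e)$. In both cases $a$ emits it, which proves the claim.

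Exchange the two variables in $\psi_4$. In each universal conjunct, $P_\lambda$ is then applied only to $x_1$, and $R_{\lambda,i}$ occurs only negatively and with arguments $x_1x_2$. So the conjunct holds of $(a,e)$ in $\mathfrak B$ because it holds of $(a,b)$ in $\mathfrak A^+$. Thus $\mathfrak B\models\psi$. ∎

**Theorem 2.** *For $k\ge3$, every satisfiable formula $\varphi\in\mathcal{AF}^k$, with equality allowed, has a model of size at most $\mathfrak t(k-2,\|\varphi\|^{O(1)})$. Consequently, satisfiability for $\mathcal{AF}^k$ is in $(k{-}2)$-NExpTime. It is NExpTime-complete for $k=3$ and 2-NExpTime-complete for $k=4$.*

*Proof.* Repeat the proof of Theorem 1, starting the induction at $k=3$ with Lemma 6 in place of Fact A. The lower bounds are Fact B. ∎

Since $\mathcal{AF}^2\subseteq\mathcal{AF}^3$, Lemma 6 also covers the two-variable case. With this section included, the upper bounds therefore do not depend on Fact A either.

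## References

[1] J. Aslam and R. Rivest, *Inferring graphs from walks*, Proceedings of COLT 1990, pp. 359–370.

[2] B. Bednarczyk, D. Kojelis and I. Pratt-Hartmann, *On the limits of decision: the adjacent fragment of first-order logic*, Proceedings of ICALP 2023, LIPIcs vol. 261; arXiv:2305.03133.

[3] B. Bednarczyk, D. Kojelis and I. Pratt-Hartmann, *The adjacent fragment and Quine's limits of decision*, Journal of Logic and Computation, vol. 35 (2025), no. 6, exaf042. Our comparisons refer to the version arXiv:2409.01231.

[4] E. Grädel, P. Kolaitis and M. Vardi, *On the decision problem for two-variable first-order logic*, Bulletin of Symbolic Logic, vol. 3 (1997), pp. 53–69.

[7] I. Pratt-Hartmann, *Walking on words*, Proceedings of CPM 2024; extended version, arXiv:2208.08913.

[8] I. Pratt-Hartmann, W. Szwast and L. Tendera, *The fluted fragment revisited*, Journal of Symbolic Logic, vol. 84 (2019), pp. 1020–1048.

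[9] W. Purdy, *Fluted formulas and the limits of decidability*, Journal of Symbolic Logic, vol. 61 (1996), pp. 608–620.

[10] W. Quine, *On the limits of decision*, Proceedings of the 14th International Congress of Philosophy, vol. III, 1969, pp. 57–62.

[11] S. Schmitz, *Complexity hierarchies beyond elementary*, ACM Transactions on Computation Theory, vol. 8 (2016), no. 1, article 3.

[12] D. Scott, *A decision method for validity of sentences in two variables*, Journal of Symbolic Logic, vol. 27 (1962), p. 477.
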